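\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{A short proof of the Dymarz--Peng conjugation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Dymarz and Peng: a uniform group of quasi-similarities of the punctured boundary of a negatively curved space $\R\ltimes_M\R^n$, acting cocompactly on distinct pairs, is conjugate to a group of almost similarities. The proof uses no differentiability theorem, no conformal structure and no quasiconformal analysis. It treats all eigenvalues, multiplicities and Jordan blocks at once.
\end{abstract}

\section{Introduction}

Among the negatively curved homogeneous spaces described by Heintze in \cite{H} are the groups $G_M=\R\ltimes_M\R^n$, where every eigenvalue of $M$ has norm greater than one. Removing the distinguished point from the visual boundary of $G_M$ leaves a copy of $\R^n$, which carries a natural quasi-metric $D_M$. The Jordan form of $M$ gives coordinates $(x_1,\dots,x_r)$ on $\R^n$ (see Section \ref{coords}), and in these coordinates the bilipschitz maps of $D_M$ are triangular.

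\begin{prop}[\cite{DP}]\label{triangular}
Every $Bilip_{D_M}$ map can be written
$$f(x)=(f_1(x_1,\dots,x_r),\ f_2(x_2,\dots,x_r),\ \dots,\ f_r(x_r)),$$
where $f_i$ is continuous, and is bilipschitz as a function of $x_i$.
\end{prop}

Our subject is the main theorem of Dymarz and Peng, whose diagonal case is due to Dymarz. As in Theorem 2 of \cite{Dy}, which it extends, cocompactness refers to the action on the space of pairs of distinct points of $\R^n$. The other terms are defined in Section \ref{defs}.

\begin{thm}[\cite{DP}]\label{main}
Suppose that every eigenvalue of $M$ has norm greater than one, and let $\G$ be a uniform group of $QSim_{D_M}$ maps that acts cocompactly. Then, for some $QSim_{D_M}$ map $F$,
$$F\G F^{-1}\subset ASim_{D_M}(\R^n).$$
\end{thm}

The proof in \cite{Dy,DP} is an induction on $r$. Its base case is Tukia's theorem on quasiconformal groups \cite{T} or, in dimension one, the Farb--Mosher version of Hinkkanen's theorem \cite{FM1}. The induction step differentiates along leaves, constructs an invariant measurable foliated conformal structure, and repeats Tukia's argument in this setting. One-dimensional leaves need a separate argument, and further steps make the dilation and rotation independent of the leaf. The extensions to nilpotent groups in \cite{DFX1,DFX2} also use conformal structures. For diagonalizable $M$ and amenable $\G$, Dymarz and Xie \cite{DX} improve almost similarities to similarities, but their fixed point argument starts from maps that are already similarities along leaves.

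We replace the conformal structure by an invariant \emph{distance} along the leaves, defined as a supremum over $\G$. A convexity inequality shows that some limit of translates and dilates of this distance is given by norms. Cocompactness realizes that limit by a conjugation, and surjective isometries of norms are affine. Apart from basic analysis and linear algebra, we quote only two results.
\begin{itemize}
\item \emph{Markov--Kakutani.} Commuting continuous affine self-maps of a nonempty compact convex set in a Hausdorff locally convex space have a common fixed point.
\item \emph{Mazur--Ulam} (see \cite{N}). A surjective isometry between real normed spaces is affine.
\end{itemize}
We also find that the rotation parts of the conjugated maps commute with $M$. This is a relation of the kind anticipated at the end of Section 3 of \cite{DP}.

Several ideas are borrowed. Building an invariant structure and then rescaling it with the help of the group is Tukia's strategy. Detecting the foliations by the growth of $|M^tv|$ follows Farb and Mosher \cite{FM2}. Proposition \ref{norms} is a soft substitute for Kirchheim's metric differentiation \cite{K}. Its proof combines invariant measures on spaces of rescalings, as in Furstenberg \cite{Fu}, with the principle behind coarse differentiation \cite{EFW}, that the triangle inequality cannot lose a definite amount at every scale.

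\subsection{Outline}
Section \ref{two} fixes notation and proves Proposition \ref{triangular}. Section \ref{three} proves Theorem \ref{main}. Section \ref{four} recalls where the theorem enters quasi-isometric rigidity.

\section{The boundary of $G_M$ and its maps}\label{two}

The real Jordan decomposition writes $M$ as a commuting product of $e^A$, where $A$ has positive real eigenvalues, and a matrix generating a relatively compact group. As in \cite{DP}, the second factor is discarded in defining $D_M$. So we assume $M=e^A$ and write $M^t=e^{tA}$.

\subsection{Coordinates and the metric $D_M$}\label{coords}

Fix a Jordan basis for $A$, and let $|\cdot|$ be the Euclidean norm in which it is orthonormal. Let $N$ be the nilpotent part of $A$. Let $V_{\alpha,\ell}$ be the span of the basis vectors belonging to the eigenvalue $\alpha$ that are killed by $N^\ell$ but not by $N^{\ell-1}$. For $\ell\ge2$, the map $N$ embeds $V_{\alpha,\ell}$ isometrically in $V_{\alpha,\ell-1}$. List the nonzero spaces $V_{\alpha,\ell}$ in increasing lexicographic order as $V_i=V_{\alpha_i,\ell_i}$, $1\le i\le r$, and set
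$$W_i=V_1\oplus\dots\oplus V_i,\qquad W_0=0.$$
A subscript $i$ on a point or a map denotes its $V_i$-component. Note that $M^t$ preserves each $W_i$ and acts on $W_i/W_{i-1}$ as the scalar $e^{\alpha_it}$.

Put $\theta_i(t)=e^{\alpha_it}t^{\ell_i-1}/(\ell_i-1)!$. For $v\in V_i$ we have $M^tv=e^{\alpha_it}\sum_{k<\ell_i}t^kN^kv/k!$. Since $\theta_i=o(\theta_{i+1})$ as $t\to+\infty$, it follows that for every $v\in\R^n$
\begin{equation}\label{growth}
\lim_{t\to+\infty}\frac{|M^tv|}{\theta_i(t)}=
\begin{cases}|v_i|&\text{if }v\in W_i,\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

For $p\ne q$ let $D_M(p,q)=e^{t}$, where $t$ is the least number with $|M^{-t}(p-q)|\le1$, and let $D_M(p,p)=0$. Translations preserve $D_M$, and $M^t$ multiplies it by $e^t$. We have
\begin{equation}\label{balls}
D_M(p,q)\le e^t\iff p-q\in M^tU,\qquad\text{where } U=\bigcup_{s\le0}M^s\{|v|\le1\}.
\end{equation}
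Since $M^s\to0$ as $s\to-\infty$, the set $U$ is a compact neighborhood of $0$. Thus $D_M(p,q)$ stays bounded, or tends to zero, exactly when $|p-q|$ does. It also follows from (\ref{balls}) that using another norm, such as the max norm of \cite{DP}, changes $D_M$ only by a bounded factor.

\subsection{Classes of maps}\label{defs}

\noindent{\bf Bilipschitz maps.} A $K$-$Bilip_{D_M}$ map is a bijection $f$ of $\R^n$ such that $f$ and $f^{-1}$ increase $D_M$ by a factor of at most $K$. (A bilipschitz embedding of $(\R^n,D_M)$ in itself is proper, and so is onto by invariance of domain.) By (\ref{balls}), any invertible linear map commuting with $A$ is $Bilip_{D_M}$.\medskip

\noindent{\bf Quasi-similarities.} A $QSim_{D_M}$ map is a map $g$ such that $M^{-s}g$ is $Bilip_{D_M}$ for some $s$. In particular $Bilip_{D_M}$ maps are $QSim_{D_M}$. A group $\G$ of such maps is \emph{uniform} if there are a constant $K$ and a function $s:\G\to\R$ such that every $M^{-s(g)}g$ is $K$-$Bilip_{D_M}$.\medskip

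\noindent{\bf Almost similarities.} An $ASim_{D_M}$ map is a $QSim_{D_M}$ map of the form
$$x\mapsto M^tR\,\big(x_1+B_1(x_2,\dots,x_r),\ x_2+B_2(x_3,\dots,x_r),\ \dots,\ x_r+B_r\big),$$
where $t\in\R$ and $R=R_1\oplus\dots\oplus R_r$ with $R_i\in O(V_i)$. This is the explicit form used in Section 3 of \cite{DP}.

\subsection{Structure of $Bilip_{D_M}$ maps}

\begin{lemma}\label{flag}
For each $K$ there is $C\ge 1$ such that every $K$-$Bilip_{D_M}$ map $f$ satisfies
\begin{equation}\label{coarse}
|f(p)-f(q)|\le C(1+|p-q|)\qquad\text{for all }p,q,
\end{equation}
maps cosets of $W_i$ onto cosets of $W_i$, and satisfies
\begin{equation}\label{leaf}
C^{-1}|p_i-q_i|\le|f_i(p)-f_i(q)|\le C|p_i-q_i|\qquad\text{whenever }p-q\in W_i.
\end{equation}
The $K$-$Bilip_{D_M}$ maps are uniformly equicontinuous for $|\cdot|$. Those with $|f(0)|\le K$ form a compact set $\K_K$ for locally uniform convergence.
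\end{lemma}

\begin{proof}
By (\ref{balls}) these maps are uniformly equicontinuous, and $|p-q|\le1$ implies $|f(p)-f(q)|\le C$. Cutting a segment into pieces of length at most one gives (\ref{coarse}). The map $M^tfM^{-t}$ is also $K$-$Bilip_{D_M}$. Applying (\ref{coarse}) to it at the points $M^tp$ and $M^tq$ gives
$$|M^t(f(p)-f(q))|\le C\big(1+|M^t(p-q)|\big).$$
Suppose $p-q\in W_i$. Divide by $\theta_i(t)$ and let $t\to+\infty$. By (\ref{growth}) we get $f(p)-f(q)\in W_i$ and the upper bound in (\ref{leaf}). The same statements for $f^{-1}$ show that cosets go onto cosets, and give the lower bound.

For $f\in\K_K$, inequality (\ref{coarse}) bounds $|f^{-1}(0)|$, so Arzel\`a--Ascoli applies to the maps $f$ and $f^{-1}$ together. Limits are again in $\K_K$, because the sets $M^tU$ are closed.
\end{proof}

If $p-q\in W_{i-1}$, then (\ref{leaf}) gives $f_i(p)=f_i(q)$. So Lemma \ref{flag} proves Proposition \ref{triangular}.

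\section{Proof of Theorem \ref{main}}\label{three}

Let $\G$ be as in the theorem, with constant $K$ and function $s$.\medskip

\noindent{\bf The height homomorphism.} We first make $s$ additive. The result is a form of the Busemann character of \cite{CCMT}. It can also be obtained from the amenability of the closure of $\G$ (Theorem G of \cite{DN}), but a direct proof is short.

\begin{lemma}\label{height}
There is a homomorphism $h:\G\to\R$ such that $h-s$ is bounded.
\end{lemma}

\begin{proof}
We have $|s(gg')-s(g)-s(g')|\le3\ln K$. Hence $h(g)=\lim_k s(g^k)/k$ exists and $|h-s|\le3\ln K$. Since $(gg')^k\in g^kg'^k[\G,\G]$, the function $h$ is a homomorphism provided that $s$ is bounded on $[\G,\G]$.

By Lemma \ref{flag}, $g\mapsto g_r$ is an action of $\G$ on $V_r$ with
$$C^{-1}e^{\alpha_rs(g)}|x-y|\le|g_r(x)-g_r(y)|\le Ce^{\alpha_rs(g)}|x-y|.$$
For each positive integer $k$, the conjugate action $x\mapsto g_r(kx)/k$ satisfies the same inequalities. Its limit $\bar g(x)=\lim_\omega g_r(kx)/k$ along a nonprincipal ultrafilter $\omega$ is therefore an action satisfying them, and this action fixes $0$.

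Let $m=\dim V_r$ and let $\nu_0=|x|^{-m}dx$ on $V_r\setminus\{0\}$. The inequalities give $\bar g_*\nu_0\le C^{2m}\nu_0$ for all $g$. So the least upper bound $\nu$ of the measures $\bar g_*\nu_0$ is a $\G$-invariant measure with $\nu_0\le\nu\le C^{2m}\nu_0$. (Explicitly, $\nu(E)$ is the supremum of $\sum_j\nu_0(\bar\gamma_jE_j)$ over countable Borel partitions $E=\bigsqcup E_j$ and elements $\gamma_j\in\G$.)

Let $\mathbb B$ be the unit ball of $V_r$. Then $\bar g\mathbb B$ lies between the balls of radii $C^{-1}e^{\alpha_rs(g)}$ and $Ce^{\alpha_rs(g)}$ about $0$. Hence
$$\Phi(g)=\int(\mathbf 1_{\bar g\mathbb B}-\mathbf 1_{\mathbb B})\,d\nu$$
is finite, and is nonzero whenever $\alpha_r|s(g)|>\ln C$. Invariance of $\nu$ gives $\Phi(gg')=\Phi(g)+\Phi(g')$. Thus $\Phi$ vanishes on $[\G,\G]$, and $s$ is bounded there.
\end{proof}

After enlarging $K$, we may assume that every $\hat g=M^{-h(g)}g$ is $K$-$Bilip_{D_M}$.\medskip

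\noindent{\bf Invariant distances.} Consider tuples $\rho=(\rho_1,\dots,\rho_r)$, where $\rho_i$ is a continuous real function on $\{(p,q):p-q\in W_i\}$. Give the space of tuples the (metrizable) topology of locally uniform convergence. For a $Bilip_{D_M}$ map $f$ and $t\in\R$, define
$$\rho^{f,t}_i(p,q)=e^{-\alpha_it}\rho_i(f(p),f(q)),\qquad\text{so that}\qquad(\rho^{f,t})^{f',t'}=\rho^{ff',\,t+t'}.$$
Our invariant tuple $d$ is given by
$$d_i(p,q)=\sup_{g\in\G}e^{-\alpha_ih(g)}|g_i(p)-g_i(q)|=\sup_{g\in\G}|\hat g_i(p)-\hat g_i(q)|.$$
By Lemma \ref{flag} this is a finite supremum of uniformly equicontinuous functions, so it is continuous. Since $h$ is a homomorphism,
\begin{equation}\label{inv}
d^{g,h(g)}=d\qquad\text{for all }g\in\G.
\end{equation}
If $\rho=d^{f,t}$, then $\rho_i(p,q)$ is the supremum of $|u_i(p)-u_i(q)|$ over the maps $u=M^{-t}\hat gf$, which share a bilipschitz constant. So Lemma \ref{flag} gives a constant $C$, depending on $\rho$, with the following properties.
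\begin{itemize}
\item[(a)] On each coset of $W_i$, the function $\rho_i$ is a pseudometric between $C^{-1}|p_i-q_i|$ and $C|p_i-q_i|$. In particular it depends on $p$ and $q$ only modulo $W_{i-1}$.
\item[(b)] $|\rho_i(p,p+v)-\rho_i(q,q+v)|\le2C(1+|p-q|)$ for all $p,q\in\R^n$ and $v\in W_i$.
\end{itemize}

Let $S$ be the group of maps $\sigma(x)=M^tx+z$, with $t\in\R$ and $z\in\R^n$. It acts on tuples by the homeomorphisms $\rho\mapsto\rho^\sigma:=\rho^{\sigma,t}$. Let $X$ be the closure of the $S$-orbit of $d$. The next lemma is our only use of cocompactness.

\begin{lemma}\label{compact}
The space $X$ is compact, and each of its points has the form $d^{f,t}$.
\end{lemma}

\begin{proof}
Fix a vector $w\ne0$ and a compact set $Q$ of distinct pairs that meets every $\G$-orbit. Given $\sigma(x)=M^tx+z$, choose $g\in\G$ with $(g\sigma(0),g\sigma(w))\in Q$. Put $f=g\sigma$ and $\tau=h(g)+t$. By (\ref{inv}) we have $d^\sigma=d^{f,\tau}$.

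The map $f$ multiplies $D_M$ by factors between $e^\tau/K$ and $Ke^\tau$. On $Q$, the function $D_M$ is bounded above and bounded away from zero. Looking at the pair $(0,w)$, we see that $|\tau|$ is bounded independently of $\sigma$, and so is $|f(0)|$. Thus $(f,\tau)\in\K_L\times[-L,L]$ for some $L$ independent of $\sigma$. The image of this compact set under the continuous map $(f,\tau)\mapsto d^{f,\tau}$ contains the orbit of $d$, and therefore contains $X$.
\end{proof}

\noindent{\bf From distances to norms.} We come to the main step.

\begin{prop}\label{norms}
There are $\rho\in X$ and norms $\|\cdot\|_i$ on $V_i$ such that $\rho_i(p,q)=\|p_i-q_i\|_i$ for every $i$ and all $p,q$ with $p-q\in W_i$.
\end{prop}

\begin{proof}
There is an $S$-invariant Borel probability measure $\mu$ on $X$. Indeed, Markov--Kakutani gives a translation-invariant one. The maps $M^t$ normalize the translations, so they preserve the weak-$*$ compact convex set of all such measures, and Markov--Kakutani applies again.

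Fix $i$, $p\in\R^n$ and $v\in W_i$, and consider the continuous functions on $X$
$$a(\rho)=\rho_i(p,p+v),\qquad b(\rho)=\rho_i(p+v,p+2v),\qquad c(\rho)=\tfrac12\rho_i(p,p+2v).$$
Each has the form $\rho\mapsto\rho_i^\sigma(0,v)$ with $\sigma\in S$. For $a$ and $b$ we take $\sigma$ to be a translation. For $c$ we take $\sigma(x)=M^tx+p$ with $e^{\alpha_it}=2$, and use (a) together with $M^tv-2v\in W_{i-1}$. By invariance of $\mu$,
$$\int_X(a^2+b^2-2c^2)\,d\mu=0.$$
On the other hand the triangle inequality says $0\le2c\le a+b$, so
$$a^2+b^2-2c^2\ge\tfrac12(a-b)^2\ge0.$$
Therefore $a=b=c$ everywhere on the support of $\mu$.

Let $\rho$ be any point of the support. We have shown that $\rho_i(p,p+2v)=2\rho_i(p,p+v)$ for all $i$, $p$ and $v\in W_i$. Applying (b) to $2^kv$ gives
$$|\rho_i(p,p+v)-\rho_i(0,v)|\le2^{1-k}C(1+|p|)\qquad\text{for all }k\ge1,$$
so $\rho_i$ is invariant under all translations of $\R^n$. For $v\in V_i$ put $\|v\|_i=\rho_i(0,v)$. By (a) we have $\rho_i(p,q)=\|p_i-q_i\|_i$, and $\|\cdot\|_i$ is even, subadditive and positive away from $0$. Subadditivity and $\|2v\|_i=2\|v\|_i$ give $\|\lambda v\|_i\le\lambda\|v\|_i$ for dyadic rationals $\lambda>0$, and then for all $\lambda>0$ by continuity. Replacing $(\lambda,v)$ by $(1/\lambda,\lambda v)$ gives equality. So $\|\cdot\|_i$ is a norm.
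\end{proof}

By Lemma \ref{compact} this $\rho$ equals some $d^{f,t}$, and then (\ref{inv}) gives $\rho^{f^{-1}gf,\,h(g)}=\rho$. We replace $\G$ by $f^{-1}\G f$, carrying $h$ along. Now for every $g\in\G$, the $Bilip_{D_M}$ map $u=M^{-h(g)}g$ satisfies
\begin{equation}\label{isom}
\|u_i(p)-u_i(q)\|_i=\|p_i-q_i\|_i\qquad\text{for all $i$, whenever }p-q\in W_i.
\end{equation}

\noindent{\bf Linear parts.} In the next lemma, independence of the leaf is proved as for the rotation constant in \cite{Dy,DP}. For the last assertion, compare Xie's description of the maps in the case of one Jordan block \cite{X}.

\begin{lemma}\label{linear}
If a $Bilip_{D_M}$ map $u$ satisfies (\ref{isom}), then
$$u_i(x)=R_ix_i+B_i(x_{i+1},\dots,x_r),$$
where $R_i$ is a linear isometry of $\|\cdot\|_i$. Moreover $R=R_1\oplus\dots\oplus R_r$ commutes with $A$.
\end{lemma}

\begin{proof}
Fix $y=(x_{i+1},\dots,x_r)$. The map $x_i\mapsto u_i(x_i,y)$ is an isometry of $(V_i,\|\cdot\|_i)$, and it is onto by Lemma \ref{flag}. By Mazur--Ulam it is affine. By (\ref{coarse}), the affine maps for two values of $y$ differ by a bounded function of $x_i$, so they have the same linear part $R_i$.

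For the last assertion we must show that $R_{i-1}Nv=NR_iv$ when $v\in V_i$ and $\ell_i\ge2$. Subtracting a constant, we may assume $u(0)=0$, so that $u(W_i)=W_i$. Write $\lambda=e^{\alpha_it}$. The components of $M^tv$ in $V_i$ and $V_{i-1}$ are $\lambda v$ and $\lambda tNv$. Hence those of $u(M^tv)$ are $\lambda R_iv$ and $\lambda tR_{i-1}Nv+u_{i-1}(\lambda v)$, and
$$\big(M^{-t}u(M^tv)\big)_{i-1}=t\,(R_{i-1}Nv-NR_iv)+\lambda^{-1}u_{i-1}(\lambda v).$$
Let $t\to+\infty$. The left side stays bounded by (\ref{coarse}) applied to $M^{-t}uM^t$, and the last term stays bounded by (\ref{coarse}) applied to $u$. So the coefficient of $t$ is zero.
\end{proof}

\noindent{\bf Rotations.} It remains to make the linear parts orthogonal. Let $R(g)$ be the linear map that Lemma \ref{linear} assigns to $M^{-h(g)}g$. For $p-q\in W_i$ we have
$$g_i(p)-g_i(q)=e^{\alpha_ih(g)}R_i(g)(p_i-q_i),$$
so $g\mapsto R(g)$ is a homomorphism. Its image preserves the norms $\|\cdot\|_i$, and so has compact closure.

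Fix an eigenvalue $\alpha$. Use the Euclidean isometric embedding $N^{\ell-1}$ to identify $V_{\alpha,\ell}$ with a subspace $E_\ell$ of $V_{\alpha,1}$. Then $E_1\supset E_2\supset\cdots$, and $N:V_{\alpha,\ell}\to V_{\alpha,\ell-1}$ becomes the inclusion. Thus a linear map of $\bigoplus_\ell V_{\alpha,\ell}$ preserving each summand commutes with $A$ exactly when all its blocks are restrictions of one map of $E_1$.

By averaging, choose an $R(\G)$-invariant inner product on $E_1$. Take an orthonormal basis for it that is adapted to the chain $(E_\ell)$, and send it to a Euclidean orthonormal basis adapted to the same chain. This gives a linear automorphism of $E_1$ that preserves every $E_\ell$ and conjugates $R(\G)|_{E_1}$ into $O(E_1)$. Its restrictions to the $E_\ell$, taken for all $\alpha$, form an invertible map $T=T_1\oplus\dots\oplus T_r$ that commutes with $A$. In particular $T$ is $Bilip_{D_M}$.

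Every block of $R'(g)=TR(g)T^{-1}$ is a restriction of an orthogonal map, and so is orthogonal. Since $T$ commutes with $M^t$, Lemma \ref{linear} gives
$$TgT^{-1}(x)=M^{h(g)}R'(g)\big(x_1+B'_1(x_2,\dots,x_r),\ \dots,\ x_r+B'_r\big)$$
for suitable $B_i'$ depending on $g$. This is an $ASim_{D_M}$ map, and $R'(g)$ commutes with $M$. Theorem \ref{main} therefore holds for the original group with $F=Tf^{-1}$. \qed

\section{Application: rigidity of lattices}\label{four}

Suppose instead that $\det M=1$ and that $M$ has no eigenvalue on the unit circle, and let $\Gamma$ be a finitely generated group quasi-isometric to $\R\ltimes_M\R^n$. The work of Eskin--Fisher--Whyte and Peng \cite{EFW,P} gives, up to finite index, uniform quasi-similarity actions of $\Gamma$ on two boundaries of the kind considered above. Section 4 of \cite{DP} applies Theorem \ref{main} to these actions and goes on to show that $\Gamma$ is virtually a lattice in a solvable Lie group of the form $\R\ltimes\R^n$. The proof given here can be substituted at that point. We do not reprove the other steps of that application.

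\end{document}
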